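\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The field of spectral zeta values]{The field generated by the spectral zeta values of a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $\Gamma$ be a compact metric graph with standard vertex conditions. Jorgenson, Karlsson and Smajlovi\'c evaluated its spectral zeta function at the integers and showed that the values lie in the field generated by the edge lengths. We determine, for every $\Gamma$, the subfield which these values generate. If $\Gamma$ has at most three leaves, then the field of lengths is a finite Galois extension of this subfield, so the zeta values are all algebraic if and only if the lengths are. With $m\geq 4$ leaves, the extension has transcendence degree at most $\lfloor m/2\rfloor-1$. The number three is optimal. We construct a continuous family of pairwise non-isometric metric graphs with four leaves which all have the same spectrum, and whose zeta values at the integers are rational. We also prove that isospectral families of graphs with at most three leaves are finite, which was known for graphs without leaves.
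\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite, compact, connected metric graph, with loops and multiple edges allowed. Write $G$ for its combinatorial graph, $V$ and $E$ for the numbers of vertices and edges, and $\beta=E-V+1$. The edge lengths are $\ell=(\ell_1,\dots,\ell_E)$, their sum is $L$, and $d_v$ is the degree of the vertex $v$. A \emph{leaf} is a vertex of degree one. Vertices of degree two have no effect on the Laplacian, so we assume that there are none, except that a circle is one loop at one vertex. Let $0=\mu_0<\mu_1\leq\cdots$ be the eigenvalues of the Laplacian $\Delta_\Gamma$ with standard (Kirchhoff) conditions, and let $\zeta_\Gamma(s)=\sum_{i\geq1}\mu_i^{-s}$.

Jorgenson, Karlsson and Smajlovi\'c \cite[Theorem~1 and Corollary~1]{JKS26} evaluated $\zeta_\Gamma$ at every integer. The values at $n\leq0$ are rational, and those at $n\geq1$ are ratios of sums over spanning forests. Hence
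\begin{equation}\label{eq:inclusion}
K_\Gamma:=\Q\big(\zeta_\Gamma(n):n\in\mathbb Z\big)\ \subseteq\ \Q(\ell):=\Q(\ell_1,\dots,\ell_E).
\end{equation}
Our purpose is to replace this inclusion by an exact description of $K_\Gamma$, and to decide whether the lengths are in turn algebraic over the zeta values.

The description uses the secular determinant. For a half-edge $h$, let $j(h)$ be its edge and $\bar h$ the other half of that edge. Define two matrices indexed by the half-edges. The matrix $S$ has entries $S_{hh'}=2/d_v-\delta_{hh'}$ when $h$ and $h'$ are at the same vertex $v$. The matrix $J=J(z)$ has entries $J_{h\bar h}=z_{j(h)}$. All other entries are zero. Then
$$
D(z_1,\dots,z_E)=\det(I-JS)
$$
has rational coefficients, constant term $1$, and degree at most two in each variable. Put
\begin{equation}\label{eq:Xi}
\Xi(\kappa)=e^{L\kappa}D\big(e^{-\kappa\ell_1},\dots,e^{-\kappa\ell_E}\big)
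=\sum_{\epsilon\in\{-1,0,1\}^E}\gamma_\epsilon\,e^{(\epsilon\cdot\ell)\kappa}
=\sum_{\nu\in\cN}c_\nu\,e^{\nu\kappa}.
\end{equation}
The numbers $\gamma_\epsilon\in\Q$ depend only on $G$. In the last sum, equal exponents have been collected and vanishing terms dropped, so that $c_\nu\in\Q\setminus\{0\}$. We call $\cN$ the set of \emph{exponents} of $\Gamma$. Its largest element is $L$, and $c_L=1$. Finally, set
$$
M_k=\sum_{\nu\in\cN}c_\nu\,\nu^k,\qquad F_\Gamma=\Q(\cN)\subseteq\Q(\ell),\qquad r(m)=\max\big(0,\lfloor m/2\rfloor-1\big).
$$

\begin{mainthm}\label{mthm:field}
Let $\Gamma$ have $m$ leaves and $N$ positive exponents. Then the following hold.
\begin{enumerate}
\item For every $n\geq1$, the value $\zeta_\Gamma(n)$ is $(-1)^{n-1}n$ times the coefficient of $x^n$ in
$$
\log\Big(\sum_{i\geq0}\frac{(\beta+1)!}{(\beta+1+2i)!}\,\frac{M_{\beta+1+2i}}{M_{\beta+1}}\,x^i\Big).
$$
\item We have $K_\Gamma=\Q\big(\zeta_\Gamma(1),\dots,\zeta_\Gamma(2N-1)\big)$, and $2N<3^E$.
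\item The field $F_\Gamma$ is a finite Galois extension of $K_\Gamma$. The Galois group consists of the automorphisms $\sigma$ of $F_\Gamma$ which permute $\cN$ and satisfy $c_{\sigma\nu}=\pm c_\nu$ with a sign independent of $\nu$. Thus $K_\Gamma$ is exactly the fixed field of these automorphisms.
\item The $\Q$-span of $\cN$ has codimension at most $r(m)$ in the $\Q$-span of the edge lengths. Hence $\Q(\ell)$ has transcendence degree at most $r(m)$ over $K_\Gamma$.
\item If $m\leq3$, then $F_\Gamma=\Q(\ell)$. In this case \eqref{eq:inclusion} is a finite Galois extension, with the group described in (3).
\end{enumerate}
\end{mainthm}

No independence of the lengths is assumed. Parts (1)--(3) follow quickly from known identities. The difficulty lies in (4) and (5), because for rationally dependent lengths the terms of \eqref{eq:Xi} can cancel. We obtain converses to both parts of \cite[Corollary~1]{JKS26}.

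\begin{maincorollary}\label{cor:converse}
Let $\Gamma$ have at most three leaves.
\begin{enumerate}
\item The edge lengths are all algebraic if and only if $\zeta_\Gamma(n)$ is algebraic for $1\leq n<3^E$.
\item If $t>0$ and $\zeta_\Gamma(n)\in\Q\,t^{2n}$ for $1\leq n<3^E$, then the ratios $\ell_j/t$ generate a totally real Galois number field. Every such field occurs.
\end{enumerate}
\end{maincorollary}

\subsection{Further main results}

One would expect Theorem~\ref{mthm:field}(5) to hold for every graph. It fails as soon as four leaves are allowed. For $0<a<1$ and $b=1-a$, let $\Gamma_a$ be the graph of Figure~\ref{fig:family}. It has four leaves and six further vertices $u,u',v,w,w',g$. Its fifteen edges are
\begin{itemize}
\item five edges of length $a$, forming a path from a leaf through $u,v,w,g$ to a leaf;
\item five edges of length $b$, forming a path from a leaf through $u',v,w',g$ to a leaf;
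\item one edge $uu'$ and two edges $ww'$, each of length $1$;
\item one loop at $w$ and one at $w'$, each of length $2$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95, dot/.style={circle,fill,inner sep=1.7pt}, lab/.style={font=\small}]
\coordinate (A) at (-6,1); \coordinate (B) at (-6,-1);
\coordinate (U) at (-4,1); \coordinate (UU) at (-4,-1);
\coordinate (V) at (-2.2,0);
\coordinate (W) at (0,1); \coordinate (WW) at (0,-1);
\coordinate (G) at (2.2,0);
\coordinate (C) at (4,1); \coordinate (D) at (4,-1);
\draw[thick] (A) -- node[lab,above]{$a$} (U) -- node[lab,above]{$a$} (V) -- node[lab,above]{$a$} (W) -- node[lab,above]{$a$} (G) -- node[lab,above]{$a$} (C);
\draw[thick] (B) -- node[lab,below]{$b$} (UU) -- node[lab,below]{$b$} (V) -- node[lab,below]{$b$} (WW) -- node[lab,below]{$b$} (G) -- node[lab,below]{$b$} (D);
\draw[thick] (U) -- node[lab,left]{$1$} (UU);
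\draw[thick] (W) to[bend left=25] node[lab,right]{$1$} (WW);
\draw[thick] (W) to[bend right=25] node[lab,left]{$1$} (WW);
\draw[thick] (0,1.5) circle (0.5); \draw[thick] (0,-1.5) circle (0.5);
\node[lab] at (0.75,1.65) {$2$}; \node[lab] at (0.75,-1.65) {$2$};
\foreach \p in {A,B,U,UU,V,W,WW,G,C,D} \node[dot] at (\p) {};
\node at (-4,1.3) {$u$}; \node at (-4,-1.33) {$u'$}; \node at (-2.2,0.35) {$v$};
\node at (0,1.3) {$w$}; \node at (0,-1.35) {$w'$}; \node at (2.2,0.35) {$g$};
\end{tikzpicture}
\caption{The graph $\Gamma_a$, where $a+b=1$. Its spectrum does not depend on $a$.}
\label{fig:family}
\end{figure}

\begin{mainthm}\label{mthm:deformation}
For every $a\in(0,1)$, the graph $\Gamma_a$ has
$$
\Xi(\kappa)=\frac{2^{12}}{27}\,\sinh^7\kappa\,\cosh\kappa\,\big(3\cosh^2\kappa-1\big)\big(9\cosh^2\kappa-1\big).
$$
Consequently the graphs $\Gamma_a$ with $0<a\leq1/2$ are isospectral and pairwise non-isometric, and $K_{\Gamma_a}=\Q$ even when $a$ is transcendental.
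\end{mainthm}

The same threshold governs the finiteness of isospectral families.

\begin{mainthm}\label{mthm:finite}
Fix $\Gamma$ and $m\geq0$. The metric graphs which have at most $m$ leaves and are isospectral to $\Gamma$ form finitely many families. In each family the combinatorial graph is fixed, and the length vector ranges over a relatively open convex polytope of dimension at most $r(m)$. In particular, there are only finitely many such graphs when $m\leq3$.
\end{mainthm}

By Theorem~\ref{mthm:deformation}, three cannot be replaced by four in Theorem~\ref{mthm:field}(5), Corollary~\ref{cor:converse} or Theorem~\ref{mthm:finite}. We do not know whether the bound $r(m)$ is attained for $m\geq6$, or whether a tree can be deformed isospectrally.

\subsection{Our approach}

If the exponents span less than the lengths do, then the lengths can be moved in an affine subspace without changing $\Xi$. The non-negative part of this subspace is a polytope, and on each facet some edges shrink to zero. After rescaling, these edges form subgraphs whose own secular determinant is identically $1$. We show that such a subgraph contains at least two leaves of $G$. A polytope of dimension $r\geq1$ has at least $r+1$ facets, which gives $m\geq2r+2$. A subgraph of this kind with exactly two leaves does exist, namely an equilateral path through vertices of degrees $1,3,4,6,4,1$. The graph $\Gamma_a$ is built from two copies of it.

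\subsection{Comparison with known results}

The secular determinant is due to Kottos and Smilansky \cite{KoSm99}. Its relation to the vertex determinant is in \cite{ACDMT00}, and its expansion over pseudo orbits is studied in \cite{BHJ12}. The Hankel matrix argument for Theorem~\ref{mthm:field}(2) is Prony's classical method.

Graphs with rationally independent lengths can be recovered from their spectra \cite{GS01,KN05}. For arbitrary lengths, the closest earlier work is Rueckriemen's thesis \cite{Ru11}. The case $m=0$ of Theorem~\ref{mthm:finite} is \cite[Theorem~5.10]{Ru11}. Its proof uses the trace formula to restrict the possible edge lengths, and is close in substance to the case $m=0$ of Theorem~\ref{mthm:field}(4). It is also remarked there that, for arbitrary graphs, the lengths of an isospectral graph are combinations of the given lengths with dyadic coefficients. Theorem~\ref{mthm:deformation} shows that this remark does not hold in general. For weighted intervals, Berkolaiko \cite[Section~6]{Be26} shows with a zonotope argument that cancellation does not lower the rational span of the exponents. That argument needs coefficients to be non-zero which, on a graph, can vanish because of vertices of even degree.

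Many finite isospectral sets of metric graphs are known; see \cite{GS01,BPB09,KM21,Pi21}. To our knowledge, Theorem~\ref{mthm:deformation} gives the first infinite one for the standard Laplacian on compact graphs.

\subsection{Outline of the paper}

Section~\ref{sec:secular} collects the formulas for $D$ and $\Xi$. Section~\ref{sec:field} proves parts (1)--(3) of Theorem~\ref{mthm:field}. Section~\ref{sec:families} proves parts (4) and (5), Corollary~\ref{cor:converse} and Theorem~\ref{mthm:finite}. Section~\ref{sec:example} proves Theorem~\ref{mthm:deformation}.

\section{The secular determinant}\label{sec:secular}

\subsection{The vertex determinant}

For $\kappa>0$, let $A(\kappa)$ be the $V\times V$ matrix to which the $j$-th edge contributes
\begin{equation}\label{eq:block}
\frac{1}{\sinh\kappa\ell_j}\begin{pmatrix}\cosh\kappa\ell_j&-1\\-1&\cosh\kappa\ell_j\end{pmatrix}
\end{equation}
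in the rows and columns of its endpoints. A loop contributes the sum of these four entries, which is $2\tanh(\kappa\ell_j/2)$, on the diagonal. The matrix $A(\kappa)$ is positive definite. Put
$$
W(\kappa)=\det A(\kappa)\prod_j\sinh\kappa\ell_j .
$$
The following identity is known \cite{ACDMT00}; we include its short proof.

\begin{lem}\label{lem:vertex}
We have $\Xi=2^E\,W/\prod_vd_v$.
\end{lem}

\begin{proof}
Let $z_j=e^{-\kappa\ell_j}$. Let $P$ be the $2E\times V$ incidence matrix of half-edges and vertices, and $\mathsf d=P^TP=\operatorname{diag}(d_v)$. Then $S=2P\mathsf d^{-1}P^T-I$. Using $\det(I-XY)=\det(I-YX)$, we get
$$
D=\det(I+J)\,\det\big(I-2\mathsf d^{-1}P^T(I+J)^{-1}JP\big)
=\frac{\prod_j(1-z_j^2)}{\prod_vd_v}\,\det\big(P^T(I+J)^{-1}(I-J)P\big).
$$
The block of $(I+J)^{-1}(I-J)$ on the $j$-th edge is \eqref{eq:block}, so the last matrix is $A(\kappa)$. Finally, $1-z_j^2=2e^{-\kappa\ell_j}\sinh\kappa\ell_j$.
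\end{proof}

The metric forest function of \cite{JKS26} is $\Phi(\kappa^2)=\kappa^{V-E}W(\kappa)$, by \cite[Proposition~3.3]{JKS26}. It is proved in \cite[Theorems~2(3) and 3(3)]{JKS26}, see also \cite{Fr06}, that
$$
\frac{2^E}{\prod_vd_v}\,\Phi(x)=\operatorname{det}^*\Delta_\Gamma\cdot x\prod_{i\geq1}\Big(1+\frac{x}{\mu_i}\Big),
$$
where $\operatorname{det}^*\Delta_\Gamma>0$ is the regularized determinant. By Lemma~\ref{lem:vertex} and analytic continuation,
\begin{equation}\label{eq:hadamard}
\Xi(\kappa)=\operatorname{det}^*\Delta_\Gamma\cdot\kappa^{\beta+1}\prod_{i\geq1}\Big(1+\frac{\kappa^2}{\mu_i}\Big)\qquad(\kappa\in\mathbb C).
\end{equation}

\begin{lem}\label{lem:isospectral}
Two metric graphs are isospectral if and only if they have the same function $\Xi$. They then have the same $L$ and $\beta$.
\end{lem}

\begin{proof}
By \eqref{eq:hadamard}, the zeros of $\Xi$ determine the spectrum. Conversely, if $\Gamma$ and $\tilde\Gamma$ are isospectral, then $\tilde\Xi/\Xi=C\kappa^{\tilde\beta-\beta}$ for a constant $C$. This ratio is asymptotic to $e^{(\tilde L-L)\kappa}$ as $\kappa\to+\infty$. Hence $\tilde L=L$, $\tilde\beta=\beta$ and $C=1$.
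\end{proof}

\subsection{Restriction to a subgraph}

We identify a set $H$ of edges with the subgraph formed by these edges and their endpoints. Let $d_v(H)$ be the degree of $v$ in $H$, while $d_v$ continues to denote the degree in $G$. Let $D_H$ be obtained from $D$ by setting $z_j=0$ for $j\notin H$. It is the principal minor of $I-JS$ on the half-edges of $H$. This submatrix is block diagonal, so
\begin{equation}\label{eq:factor}
D_H=\prod_TD_T,
\end{equation}
where $T$ runs over the connected components of $H$.

\begin{lem}\label{lem:subgraph}
Let $T$ be a non-empty connected set of edges. If $T$ contains a cycle, then $D_T(1,\dots,1)=0$. If $T$ is a tree, then
\begin{align}
D_T(1,\dots,1)&=\frac{2^{|T|}}{\prod_{v\in T}d_v}\sum_{v\in T}\big(d_v-d_v(T)\big),\label{eq:at-one}\\
D_T(z)&=\sum_{R\subseteq T}\ \prod_v\Big(1-\frac{2d_v(R)}{d_v}\Big)\prod_{j\in R}(-z_j^2).\label{eq:tree}
\end{align}
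\end{lem}

\begin{proof}
The matrix $A$ is the Laplacian of $G$ with edge weights $2z_j/(1-z_j^2)$, plus the diagonal matrix to which each half-edge $h$ contributes $(1-z_{j(h)})/(1+z_{j(h)})$ at its vertex. The matrix-forest theorem \cite[Lemma~2.1]{JKS26} and Lemma~\ref{lem:vertex} therefore give
$$
D(z)=\frac1{\prod_vd_v}\sum_{\mathcal F}\ \prod_{j\in\mathcal F}2z_j\prod_{j\notin\mathcal F}(1-z_j^2)\ \prod_{C}\ \sum_{h\text{ at }C}\frac{1-z_{j(h)}}{1+z_{j(h)}}.
$$
Here $\mathcal F$ runs over the spanning forests of $G$, and $C$ over the components of $\mathcal F$, isolated vertices included. The identity holds on $(0,1)^E$, and by continuity on $[0,1]^E$. Put $z_j=1$ on $T$ and $z_j=0$ elsewhere. Only a forest with edge set $T$ can contribute, and there is none if $T$ contains a cycle. If $T$ is a tree, each vertex outside $T$ contributes the factor $d_v$, and \eqref{eq:at-one} follows.

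For \eqref{eq:tree}, expand $D_T=\sum_X(-1)^{|X|}\det(JS)_{X,X}$ over the sets $X$ of half-edges of $T$. Up to sign, the minor is $\det S_{\bar X,X}\prod_{h\in X}z_{j(h)}$. It vanishes unless $X$ and $\bar X$ have equally many elements at each vertex. In that case the edges with exactly one half in $X$ form a subgraph with all degrees even, and in a tree such a subgraph is empty. So $X$ consists of both halves of the edges of some $R\subseteq T$. Then $|X|$ is even, and the minor is
$$
\det J_{X,X}\,\det S_{X,X}=\prod_{j\in R}(-z_j^2)\ \prod_v(-1)^{d_v(R)}\Big(1-\frac{2d_v(R)}{d_v}\Big).
$$
Since $\sum_vd_v(R)$ is even, this proves \eqref{eq:tree}.
\end{proof}

\section{The field of special values}\label{sec:field}

\begin{proof}[Proof of Theorem~\ref{mthm:field}(1)--(3)]
By \eqref{eq:Xi}, $\Xi(\kappa)=\sum_kM_k\kappa^k/k!$. Comparing with \eqref{eq:hadamard}, we see that $M_k=0$ unless $k=\beta+1+2i$ with $i\geq0$, and that $M_{\beta+1}=(\beta+1)!\operatorname{det}^*\Delta_\Gamma\neq0$. Put $\alpha_i=M_{\beta+1+2i}/M_{\beta+1}$. Then
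$$
\sum_{i\geq0}\frac{(\beta+1)!}{(\beta+1+2i)!}\,\alpha_ix^i=\prod_{i\geq1}\Big(1+\frac x{\mu_i}\Big)
=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}n\zeta_\Gamma(n)x^n\Big)
$$
for $|x|<\mu_1$. This proves (1). It also shows that $K_\Gamma\subseteq F_\Gamma$, and that for every $n$
$$
\Q\big(\zeta_\Gamma(1),\dots,\zeta_\Gamma(n)\big)=\Q(\alpha_1,\dots,\alpha_n).
$$

For (2), note that \eqref{eq:hadamard} gives $\Xi(-\kappa)=(-1)^{\beta+1}\Xi(\kappa)$. So $\cN=-\cN$ and $c_{-\nu}=(-1)^{\beta+1}c_\nu$. In particular there are $2N$ non-zero exponents, whence $2N\leq3^E-1$. Moreover,
$$
\alpha_i=\sum_{\nu>0}\omega_\nu\,\nu^{2i},\qquad \omega_\nu=\frac{2c_\nu\nu^{\beta+1}}{M_{\beta+1}}\neq0 .
$$
Write $f(X)=\prod_{\nu>0}(X-\nu^2)=X^N+\sum_{k<N}f_kX^k$. Then
\begin{equation}\label{eq:recurrence}
\alpha_{i+N}+\sum_{k<N}f_k\,\alpha_{i+k}=0\qquad(i\geq0).
\end{equation}
The matrix $(\alpha_{i+k})_{0\leq i,k<N}$ equals $U^T\operatorname{diag}(\omega_\nu)U$ for the Vandermonde matrix $U=(\nu^{2k})$, so it is invertible. The first $N$ equations of \eqref{eq:recurrence} therefore place every $f_k$ in $\Q(\alpha_1,\dots,\alpha_{2N-1})$. The remaining equations place every $\alpha_i$ in this field, which proves (2).

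For (3), we have just shown that $f\in K_\Gamma[X]$. The field $F_\Gamma$ is the splitting field of $f(X^2)$ over $K_\Gamma$, so the extension is finite and Galois. An automorphism $\sigma$ of $F_\Gamma$ fixes all the $\alpha_i$ if and only if there is $\lambda\neq0$ with $\sigma(M_k)=\lambda M_k$ for all $k\geq0$, that is,
$$
\sum_{\nu\in\cN}c_\nu\,(\sigma\nu)^k=\lambda\sum_{\nu\in\cN}c_\nu\,\nu^k\qquad(k\geq0).
$$
By Vandermonde's determinant, this holds if and only if $\sigma\cN=\cN$ and $c_\nu=\lambda c_{\sigma\nu}$ for all $\nu$. Then $\lambda$ is rational, and taking the maximum of the absolute values gives $\lambda=\pm1$.
\end{proof}

\begin{remark}
The Galois group changes $M_{\beta+1}$ at most by a sign. Hence $(\operatorname{det}^*\Delta_\Gamma)^2\in K_\Gamma$ for every $\Gamma$. The square is needed, since an interval has $K_\Gamma=\Q(L^2)$ and $\operatorname{det}^*\Delta_\Gamma=2L$.
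\end{remark}

\section{Isospectral families and the number of leaves}\label{sec:families}

\subsection{Silent subgraphs}

Let $T$ be a connected set of edges which is neither empty nor all of $G$. We call $T$ \emph{silent} if there are positive numbers $t_j$, $j\in T$, such that
\begin{equation}\label{eq:silent}
D_T\big((e^{-\kappa t_j})_{j\in T}\big)=1\qquad\text{for all }\kappa .
\end{equation}
A vertex $v$ of $T$ is \emph{balanced} if $d_v=2d_v(T)$. This notion, and its role in the vanishing of the top coefficient, come from the work of Davies and Pushnitski on resonances \cite{DP11}.

\begin{lem}\label{lem:silent}
A silent subgraph is a tree, has a balanced vertex, and contains at least two leaves of $G$.
\end{lem}

\begin{proof}
Since $G$ has at least two edges, it has no vertex of degree two. Taking $\kappa=0$ in \eqref{eq:silent} gives $D_T(1,\dots,1)=1$, so $T$ is a tree by Lemma~\ref{lem:subgraph}. Substitute $z_j=e^{-\kappa t_j}$ in \eqref{eq:tree}. The term $R=T$ decays strictly faster than all the others, so its coefficient is zero. Hence $T$ has a balanced vertex.

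Suppose that $T$ contains $m'$ leaves of $G$ and $k$ other vertices, so that $|T|=k+m'-1$. Write the degrees in $G$ of the other vertices as $y_1+2,\dots,y_k+2$, with integers $y_i\geq1$. The sum in \eqref{eq:at-one} equals $2-m'+\sum_iy_i$, so the equation $D_T(1,\dots,1)=1$ reads
\begin{equation}\label{eq:degrees}
2^{m'-1}\Big(2-m'+\sum_{i=1}^ky_i\Big)=\prod_{i=1}^k\Big(1+\frac{y_i}2\Big).
\end{equation}
If $m'=0$, then $k\geq2$, and the right side exceeds the left side $1+\frac12\sum_iy_i$. So $m'\geq1$.

Suppose that $m'=1$. Then $T$ has $k$ edges, and \eqref{eq:degrees} says that
$$
\psi(y):=\frac{\prod_i(1+y_i/2)}{1+\sum_iy_i}=1 .
$$
A balanced vertex has even degree between $4$ and $2k$, so $k\geq2$. If $k=2$, we may take $y_1=2$, and then $\psi=(2+y_2)/(3+y_2)\neq1$. For $k\geq3$ the function $\psi$ is strictly increasing in each variable on $[1,\infty)^k$, because
$$
\frac{\partial\log\psi}{\partial y_i}=\frac1{2+y_i}-\frac1{1+y_1+\dots+y_k}>0 .
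$$
For $k\geq4$ this gives $\psi\geq(3/2)^k/(k+1)\geq81/80$. Thus $k=3$.

We have $\psi(1,1,6)=\psi(1,2,2)=1$. Every non-decreasing triple either has the form $(1,1,y)$ or dominates $(1,2,2)$, so there are no other solutions. The degrees are therefore $3,3,8$ or $3,4,4$. The first case has no balanced vertex, since $8>2k$.

In the second case consider the edges of $T$ for which $t_j$ is smallest. By \eqref{eq:tree} and \eqref{eq:silent}, the numbers $-(1-2/d_v)(1-2/d_w)$ attached to these edges $vw$ have sum zero. The edge at the leaf gives $1/3$ or $1/2$, according as its other end has degree $3$ or $4$. The other two edges give either $-1/6,-1/6$ or $-1/6,-1/4$. The only non-empty subsum that vanishes is $1/3-1/6-1/6$. In that case all three edges meet at the vertex of degree $3$. The vertices of degree $4$ then have degree $1$ in $T$, so no vertex is balanced. This contradiction shows that $m'\geq2$.
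\end{proof}

\subsection{Polytopes of isospectral lengths}

We now fix $G$ and write $\Xi_x$ for the function \eqref{eq:Xi} belonging to the length vector $x$.

\begin{prop}\label{prop:polytope}
Let $\cA\subseteq\R^E$ be an affine subspace of dimension $r\geq1$ which contains a positive vector $\ell$. Suppose that $\Xi_x=\Xi_\ell$ for all positive $x\in\cA$. Then $G$ has at least $2r+2$ leaves, and it has a vertex of even degree.
\end{prop}

\begin{proof}
The total length is the largest exponent, so it equals $L$ on all of $\cA$. Hence $\Pi=\cA\cap[0,\infty)^E$ is a bounded polytope of dimension $r$, and it has at least $r+1$ facets. To each facet associate the set $H$ of edges $j$ such that $x_j$ vanishes on that facet. The sets belonging to distinct facets are disjoint. Indeed, two facets affinely span $\cA$, and no coordinate vanishes on $\cA$.

Fix a facet and a point $p$ in its relative interior. Then $p_j=0$ exactly for $j\in H$. The set $H$ is non-empty because $p$ is on the boundary of $\Pi$, and it is not all of $G$ because $\sum_jp_j=L$. For $0<\eta<1$ the vector $(1-\eta)p+\eta\ell$ is positive and lies in $\cA$. Evaluating its function $\Xi$ at $\kappa/\eta$, where $\kappa>0$, we obtain
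$$
D\Big(\big(e^{-\kappa\ell_j-\kappa p_j(1-\eta)/\eta}\big)_j\Big)=D\Big(\big(e^{-\kappa\ell_j/\eta}\big)_j\Big).
$$
Letting $\eta\to0$ gives $D_H\big((e^{-\kappa\ell_j})_{j\in H}\big)=D(0)=1$ for $\kappa>0$, hence for all $\kappa$.

After this substitution, each factor in \eqref{eq:factor} is $1$ plus a finite linear combination of exponentials $e^{-\lambda\kappa}$ with $\lambda>0$. When such sums are multiplied, the largest values of $\lambda$ add. So every factor is identically $1$, and every component of $H$ is silent. By Lemma~\ref{lem:silent}, $H$ contains a vertex of even degree and at least two leaves of $G$. A leaf lies on only one edge, so distinct facets give distinct leaves.
\end{proof}

\subsection{The completion of the proofs}

For a positive vector $\ell$ with set of exponents $\cN$, let $\cA_\ell$ be the affine space of all $x\in\R^E$ such that
\begin{equation}\label{eq:pattern}
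\epsilon\cdot x=\epsilon'\cdot x\ \text{ whenever }\epsilon\cdot\ell=\epsilon'\cdot\ell,\qquad
\epsilon\cdot x=\nu\ \text{ whenever }\epsilon\cdot\ell=\nu\in\cN,
\end{equation}
where $\epsilon,\epsilon'\in\{-1,0,1\}^E$. It contains $\ell$. For $x\in\cA_\ell$, each group of terms of \eqref{eq:Xi} which cancels for $\ell$ also cancels for $x$, and each of the other groups keeps its exponent. Hence $\Xi_x=\Xi_\ell$. If $G$ has at most $m$ leaves, Proposition~\ref{prop:polytope} gives
\begin{equation}\label{eq:dimension}
\dim\cA_\ell\leq r(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mthm:field}(4) and (5)]
Let $X$ be the $\Q$-span of the lengths, and let $r$ be the codimension in $X$ of the span of $\cN$. Choose linearly independent $\Q$-linear maps $\varphi_1,\dots,\varphi_r:X\to\Q$ which vanish on $\cN$. The vectors $\phi_i=(\varphi_i(\ell_j))_j\in\Q^E$ are linearly independent over $\Q$, hence over $\R$. Since $\epsilon\cdot\phi_i=\varphi_i(\epsilon\cdot\ell)$, every vector $\ell+\sum_it_i\phi_i$ with real $t_i$ satisfies \eqref{eq:pattern}. So $r\leq r(m)$ by \eqref{eq:dimension}.

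It follows that $\Q(\ell)$ is generated over $F_\Gamma$ by at most $r(m)$ elements. Together with (3) this proves (4). It also proves (5), because $r(m)=0$ for $m\leq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
Part (1) follows from Theorem~\ref{mthm:field}(2) and (5). For (2), rescale so that $t=1$. Then $K_\Gamma=\Q$, so $\Q(\ell)$ is a finite Galois extension of $\Q$ contained in $\R$. It is therefore totally real.

Conversely, let $F$ be a totally real Galois number field, and choose a totally positive primitive element. Let $\Gamma$ be the flower graph whose loops have the conjugates of this element as lengths. Then $\Q(\ell)=F$. The polynomial $D$ is symmetric, so every $M_k$ is rational, and $K_\Gamma=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:finite}]
By Lemma~\ref{lem:isospectral}, the spectrum determines $\Xi$, $\cN$, $L$ and $\beta$. A graph other than the circle with at most $m$ leaves satisfies $2E\geq3V-2m$, that is, $E\leq3\beta-3+2m$. So only finitely many combinatorial graphs occur. For each of them there are only finitely many systems of the form \eqref{eq:pattern}, since $\cN$ is fixed. The isospectral length vectors are thus the positive vectors in finitely many spaces $\cA_\ell$. The positive vectors in $\cA_\ell$ form a relatively open convex polytope, of dimension at most $r(m)$ by \eqref{eq:dimension}.
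\end{proof}

\begin{remark}
If all degrees are odd, Proposition~\ref{prop:polytope} gives $\dim\cA_\ell=0$. The conclusions of Theorem~\ref{mthm:field}(5) and Corollary~\ref{cor:converse}(1) then hold with any number of leaves.
\end{remark}

\section{An isospectral deformation}\label{sec:example}

We compute $W(\kappa)$ for $\Gamma_a$. Fix $\kappa>0$ and put
$$
c=\cosh\kappa,\qquad s=\sinh\kappa,\qquad q=\sinh\kappa a\,\sinh\kappa b .
$$
Of these, only $q$ depends on $a$. Since $a+b=1$, the addition formulas give
\begin{equation}\label{eq:addition}
\begin{gathered}
\cosh\kappa a\cosh\kappa b=c-q,\qquad \sinh^2\kappa a+\sinh^2\kappa b=s^2-2cq,\\
\coth\kappa a+\coth\kappa b=\frac sq,\qquad \tanh\kappa a+\tanh\kappa b=\frac s{c-q}.
\end{gathered}
\end{equation}

\subsection{Elimination of vertices}

Consider a subgraph which meets the rest of the graph only at certain terminal vertices. We eliminate its other vertices from $\det A$ by Schur's determinant formula. The subgraph then contributes a factor $C$ to $W$ and a summand $Y$ to the matrix at the terminals. The factor $C$ is the product of the $\sinh\kappa\ell_j$ over its edges, times the determinant of the eliminated block. The matrix $Y$ is the Schur complement. A pendant edge of length $t$ has $C=\cosh\kappa t$ and $Y=\tanh\kappa t$. An edge of length $1$ between two terminals has $C=s$ and
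$$
Y=Q:=\frac1s\begin{pmatrix}c&-1\\-1&c\end{pmatrix}.
$$

\begin{lem}\label{lem:loaded}
Join a vertex to two terminals by edges of lengths $a$ and $b$, and attach at this vertex a subgraph with one terminal and data $C_0,Y_0$. Put $\rho=(\sinh\kappa b,\sinh\kappa a)^T$. The resulting subgraph has
$$
C=sC_0+qC_0Y_0,\qquad Y=Q+\frac{C_0Y_0}{sC}\,\rho\rho^T .
$$
\end{lem}

\begin{proof}
The diagonal entry at the middle vertex is $s/q+Y_0$, and the entries joining it to the terminals form the vector $-\rho/q$. Hence $C=C_0(s+qY_0)$ and
$$
Y=\operatorname{diag}(\coth\kappa a,\coth\kappa b)-\frac{\rho\rho^T}{q(s+qY_0)} .
$$
For $Y_0=0$ this equals $Q$, by the addition formula for $\sinh$. Subtracting that case gives the claim.
\end{proof}

\begin{lem}\label{lem:triangle}
The triangle $vuu'$ together with its two pendant edges, with terminal $v$, has
$$
C_0=s\big(3c^2-1-3q(c-q)\big),\qquad C_0Y_0=3s^2(2c-q).
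$$
\end{lem}

\begin{proof}
The pendant edges contribute the factor $c-q$, and the sides of the triangle contribute $qs$. Since $\tanh x+\coth x=2\coth2x$,
$$
C_0=(c-q)qs\Big[\Big(2\coth2\kappa a+\frac cs\Big)\Big(2\coth2\kappa b+\frac cs\Big)-\frac1{s^2}\Big].
$$
Put $\theta=\sinh2\kappa a\sinh2\kappa b=4q(c-q)$, so that $\cosh2\kappa a\cosh2\kappa b=2c^2-1-\theta$. The bracket equals
$$
\frac{4(2c^2-1-\theta)+4c^2}{\theta}+1=\frac{12c^2-4-3\theta}{\theta},
$$
which gives $C_0$.

The product $C_0Y_0$ is the function $W$ of this subgraph taken by itself. There $v$ has degree two. By Lemma~\ref{lem:loaded} with nothing attached, eliminating $v$ leaves two edges of length $1$ between $u$ and $u'$. Hence, by \eqref{eq:addition},
\begin{align*}
C_0Y_0&=(c-q)s^2\Big[\Big(\tanh\kappa a+\frac{2c}s\Big)\Big(\tanh\kappa b+\frac{2c}s\Big)-\frac4{s^2}\Big]\\
&=s^2\big(q+2c+4(c-q)\big)=3s^2(2c-q).\qedhere
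\end{align*}
\end{proof}

\subsection{The secular determinant of \texorpdfstring{$\Gamma_a$}{the family}}

\begin{proof}[Proof of Theorem~\ref{mthm:deformation}]
We eliminate every vertex except $w$ and $w'$. Put $B=3c^2-1+3cq$. The graph consists of four parts.
\begin{itemize}
\item The two pendant edges at $g$ have $C_0=c-q$ and $C_0Y_0=s$. By Lemma~\ref{lem:loaded}, the part containing $g$ has $C=sc$ and $Y=Q+\rho\rho^T/(sc)$.
\item By Lemmas~\ref{lem:loaded} and \ref{lem:triangle}, the part containing $v$ has $C=s^2B$ and $Y=Q+3(2c-q)\rho\rho^T/(sB)$.
\item The two edges $ww'$ have $C=s^2$ and $Y=2Q$.
\item The two loops have $C=(2sc)^2$ and $Y=(2s/c)I$.
\end{itemize}
Since $B+3c(2c-q)=9c^2-1$, we obtain
$$
W=4s^7c^3B\,\det\Big(A_0+\frac{9c^2-1}{scB}\,\rho\rho^T\Big),\qquad
A_0=4Q+\frac{2s}cI=\frac2{sc}\begin{pmatrix}3c^2-1&-2c\\-2c&3c^2-1\end{pmatrix}.
$$
We use $\det(A_0+t\rho\rho^T)=\det A_0+t\,\rho^T\operatorname{adj}(A_0)\rho$. From $(3c^2-1)^2-4c^2=(9c^2-1)s^2$ we get $\det A_0=4(9c^2-1)/c^2$. From \eqref{eq:addition} we get
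$$
\rho^T\operatorname{adj}(A_0)\rho=\frac2{sc}\Big((3c^2-1)(s^2-2cq)+4cq\Big)=\frac{2s}c\big(3c^2-1-6cq\big).
$$
Therefore
$$
W=8s^7c\,(9c^2-1)\big(2B+3c^2-1-6cq\big)=24\,s^7c\,(9c^2-1)(3c^2-1),
$$
and $q$ has cancelled. Since $E=15$ and $\prod_vd_v=(3\cdot4\cdot6)^2$, Lemma~\ref{lem:vertex} gives the stated formula for $\Xi$.

The graphs are isospectral by Lemma~\ref{lem:isospectral}. They have no vertex of degree two, and for $a\leq1/2$ the shortest edge has length $a$, so they are pairwise non-isometric. All exponents of $\Xi$ are integers, so $K_{\Gamma_a}=\Q$ by Theorem~\ref{mthm:field}(1).
\end{proof}

\begin{remark}
By the proof of Proposition~\ref{prop:polytope}, the five edges of length $a$ form a silent subgraph, with all $t_j$ equal. So the number two in Lemma~\ref{lem:silent} is also optimal.
\end{remark}

\subsection{A check through the Kirchhoff index}

Expanding the formula of Theorem~\ref{mthm:deformation} at $\kappa=0$ gives
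$$
\zeta_{\Gamma_a}(1)=\frac76+\frac12+\frac32+\frac98=\frac{103}{24}.
$$
This value can be computed without determinants. If $R$ denotes effective resistance, then $L\,\zeta_\Gamma(1)=\frac12\iint R(x,y)\,dx\,dy$; see \cite[Section~10.5]{JKS26}. Resistance is additive over the blocks of a graph. The four pendant edges, the two loops, the triangle and the four arcs from $w$ to $w'$ contribute, respectively,
$$
\frac{34}3-22ab,\qquad\frac{44}3,\qquad\frac{71}6-4ab,\qquad\frac{41}3+26ab .
$$
The terms in $ab$ cancel and the sum is $103/2$. Since $L=12$, the two computations agree.

\end{document}
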